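# The twisted Gaiotto equivalence for GL(M|N) by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travkin and Yang proved Gaiotto's conjectural realization of the representations of $U_q(\mathfrak{gl}(M|N))$ for generic $q$ and $0<M<N-1$. We deduce their theorem from the earlier case $M=N-1$ by descending induction on $M$. The inductive step identifies a Whittaker averaging functor with the functor that keeps the weight spaces whose first coordinate is zero. Its only geometric tool is the Fourier transform on a vector bundle of finite rank.

## 1. Introduction

### 1.1. The theorem

Let $O=\mathbb C[[t]]$ and $F=\mathbb C((t))$. Let $\mathrm{Gr}_N=GL_N(F)/GL_N(O)$, and let $\deg$ be the valuation of the determinant. Fix $\kappa\in\mathbb C\setminus\mathbb Q$, so that $q=e^{\pi i\kappa}$ is not a root of unity. We write $D_\kappa$ for the cocomplete DG category of D-modules with super coefficients, twisted by the $\kappa$-th power of the determinant line bundle. Sign and parity conventions are those of [TY].

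For $0\le m<N$, let $U_m\subset GL_N$ be the group of lower unitriangular matrices whose first $m+1$ rows are those of the identity. Put $\chi(u)=\operatorname{Res}\sum_i u_{i+1,i}\,dt$. The *Gaiotto category* is
$$\mathcal C_m=\mathcal D_m^{\,GL_m(O)},\qquad\text{where}\quad \mathcal D_m=D_\kappa(\mathrm{Gr}_N)^{U_m(F),\chi}.$$

Let $\Sigma_m=\mathrm{Gr}_{m+1}\times\{(t^{a_{m+2}},\dots,t^{a_N})\}\subset \mathrm{Gr}_N$. By the Iwasawa decomposition, $!$-restriction to $\Sigma_m$ is conservative on $\mathcal D_m$. An object of $\mathcal C_m$ is called:

- *finite* if this restriction is bounded and holonomic, with finite-dimensional support;
- *coconnective* if this restriction lies in perverse degrees at least
$$s_m=\sum_{i\ge m+2}(2i-m-2)a_i .$$

The second condition defines the t-structure of [TY, §3.4]. The finite objects form a subcategory $\mathcal C_m^f$. They are the locally compact objects of [TY]; see §8.2.

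Let $\mathcal R_m$ be the braided abelian category of finite-dimensional $U_q(\mathfrak{gl}(m|N))$-supermodules graded by the weight lattice $\bigoplus_{i\le m}\mathbb Z\delta_i\oplus\bigoplus_{j\le N}\mathbb Z\epsilon_j$.

**Theorem A.** *Let $0\le M<N$. The t-structure restricts to a bounded t-structure on $\mathcal C^f_M$, with heart $\mathcal A_M$, and $D^b(\mathcal A_M)\simeq\mathcal C_M^f$. Fusion makes these categories braided monoidal, and there is a t-exact braided monoidal equivalence*
$$\mathcal C_M^f\simeq D^b(\mathcal R_M).$$

### 1.2. Previous work

The statement is Gaiotto's conjecture [BFGT, §2]. Gaitsgory proved it for $M=0$ [Ga], and Braverman, Finkelberg and Travkin proved it for $M=N-1$ [BFT].

The remaining cases are the main theorem of Travkin and Yang [TY], and I know of no other proof. They construct a global model, compare it with the local category, and define a functor using Sakellaridis–Wang zastava spaces. The hardest step is a vanishing theorem on the central fibres, proved by dimension estimates and case analysis. Later work on $F(4)$ [FTY] and on the Iwahori version [TY2] also uses global models and zastava spaces.

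### 1.3. What is new

We define full subcategories $\mathcal A_m^+\subset\mathcal A_m$ and $\mathcal R_m^+\subset\mathcal R_m$. The first is given by one extra equivariance condition, and the second by polynomiality with respect to $GL_m$. Each recovers the whole category when the Berezinian is inverted.

We prove that Whittaker averaging $Q$ and weight truncation $T$ are braided Serre quotient functors. In both cases the kernel consists of the multiples of the Berezinian. Hence an equivalence in the top row below induces one in the bottom row:
$$\begin{array}{ccc}\mathcal A_m^+&\simeq&\mathcal R_m^+\\ {\scriptstyle Q}\downarrow\ \ &&\ \ \downarrow{\scriptstyle T}\\ \mathcal A_{m-1}^+&\simeq&\mathcal R_{m-1}^+.\end{array}$$

The induction starts from [BFT], where $U_m$ is trivial. That paper is also an input to [TY]. The reduction needs no global model, zastava space, fibre dimension estimate or rigidity argument, and it uses no result of [TY]. It also recovers the case $M=0$.

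We prove the equivalence as conjectured, for the local category. We do not compare our functor with the zastava functor of [TY], and we do not reprove their auxiliary local–global theorem.

Several ingredients have precedents.

- Descending induction by Fourier transform, and exhaustion by subcategories, appear at $q=1$ in [TY1] and [BFGT]. Those arguments go through the mirabolic Satake category.
- Lemma 4 is a form of the Bernstein–Zelevinsky derivative, which Beraldo developed for categories [Be]. Its limiting argument follows Raskin [Ra].
- Truncation comes from Green's theory of Schur algebras [Gr] and from super duality [CWZ].

## 2. Preliminaries

We use the standard formalism of group actions on DG categories [Be]. Equivariance for a pro-unipotent group, or for a union of such groups, is a property of an object. The right adjoint of forgetting equivariance is denoted $\mathrm{Av}_*$, and the partially defined left adjoint is denoted $\mathrm{Av}_!$.

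### 2.1. The subcategory $\mathcal C_m^+$

Let $V$ be the group of matrices $1+\sum_{j\le m}v_jE_{m+1,j}$, viewed as row vectors $v$. For $m\ge1$ we have $U_{m-1}=V\ltimes U_m$. The group $GL_m(O)\ltimes V(F)$ normalizes $(U_m(F),\chi)$, so it acts on $\mathcal D_m$. Define the full subcategory
$$\mathcal C_m^+=\mathcal D_m^{\,GL_m(O)\ltimes V(O)}\subset\mathcal C_m .$$

The element $z=\operatorname{diag}(1_m,t^{-1}1_{N-m})$ also normalizes $(U_m(F),\chi)$. It commutes with $GL_m(O)$ in the determinant central extension, because $GL_m(O)$ acts trivially on the determinant line at the point $z$. So $z$ acts on $\mathcal C_m$. It changes $s_m$ by a constant, and we include in the functor $z$ the shift that makes it t-exact.

The subcategory $z^n\mathcal C_m^+$ consists of the $t^{-n}V(O)$-equivariant objects. If $\mathcal F$ is finite and $n\gg0$, then $t^nV(O)$ acts trivially on the support of $\mathcal F|_{\Sigma_m}$. By conservativity, $\mathrm{Av}_*^{t^nV(O)}\mathcal F\to\mathcal F$ is then invertible. Writing $\mathcal C_m^{+,f}=\mathcal C_m^+\cap\mathcal C_m^f$, we get an increasing union
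$$\mathcal C_m^f=\bigcup_{n\ge0}z^{-n}\mathcal C_m^{+,f}.\tag{1}$$

For $m\geq1$, the ind-variety $\Sigma_m$ is partitioned into *strata* $Z=V(F)\cdot Y$, where $Y$ runs over the $GL_m(O)$-orbits in $\Sigma_{m-1}$. There is a projection $Z\to Y$. Over a point $y=(\bar L,t^{a},\dots)$ with $\bar L\in\mathrm{Gr}_m$, its fibre is
$$V(F)/\Lambda_y,\qquad \Lambda_y=\operatorname{Hom}_O(\bar L,t^aO).\tag{2}$$

### 2.2. Fusion

A *base* is a smooth variety $S$ with functions $x_1,\dots,x_r$. Put $p=\prod_i(t-x_i)$. Replace $O$ by the $p$-adic completion $O_S$ of $\mathcal O_S[t]$, and $F$ by $O_S[1/p]$. This gives $D(S)$-linear categories $\mathcal C_m^+(S)\subset\mathcal C_m(S)$. The form $dt$ trivializes the $\omega$-twists used in [TY].

Where the $x_i$ are distinct, objects of $\mathcal C_m$ have an external product $\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_r\in\mathcal C_m(S)$. Where they all coincide, $\mathcal C_m(S)=\mathcal C_m\otimes D(S)$. Everything below is constant under simultaneous translation of the $x_i$, and we suppress that parameter.

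Let $\mathcal N(u)=\bigoplus_{\alpha\in\mathbb C/\mathbb Z}u^\alpha\,\mathbb C[u^{\pm1},\log u]$. Nearby cycles along a coordinate $u$ are
$$\psi_u\mathcal G=i^*j_*(\mathcal G\otimes\mathcal N(u)),$$
shifted so as to fix constant families. Here $j$ and $i$ are the inclusions of $\{u\ne0\}$ and $\{u=0\}$, and $i^*$ is the partially defined left adjoint of $i_*$. The same formula with $\mathcal N(u)\otimes\mathcal N(v)$ defines $\psi_{u,v}$. It maps canonically to $\psi_u\psi_v$ and to $\psi_v\psi_u$.

The fusion product is $\mathcal F_1\star\mathcal F_2=\psi_{x_2-x_1}(\mathcal F_1\boxtimes\mathcal F_2)$. The braiding is half the monodromy. For associativity, take $\mathcal G=\mathcal F_1\boxtimes\mathcal F_2\boxtimes\mathcal F_3$ at the points $(0,uv,u)$ and form
$$(\mathcal F_1\star\mathcal F_2)\star\mathcal F_3\leftarrow\psi_{u,v}\mathcal G\to\psi_v\psi_u\mathcal G\ \cong\ \psi_{1-v}\psi_u\mathcal G\leftarrow\psi_{u,1-v}\mathcal G\to\mathcal F_1\star(\mathcal F_2\star\mathcal F_3).$$
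The middle isomorphism is parallel transport along $0<v<1$. It requires $\psi_u\mathcal G$ to be *lisse*, meaning that it is built by cones from products of objects of $\mathcal C_m$ with regular connections in $v$.

We say that *fusion is defined* on a full subcategory if the following hold for its objects:

- all the nearby cycles involved exist, and $\star$ preserves the subcategory;
- $\psi_u\mathcal G$ is lisse, and the canonical maps involved are invertible;
- the resulting structure is braided monoidal.

We use only one feature of this construction. It is obtained from external products by parallel transport and by *base operations*. These are $f^!$ and $f_*$ for maps of bases, the functors $i^*$, tensor product with D-modules on the base, and the canonical maps between them. The same is true of its usual variants, such as the one using Verdier specialization.

### 2.3. The base case

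Let $m=N-1$. Take integers $\lambda_1\le\dots\le\lambda_m$ and $\theta_1\le\dots\le\theta_N$, and put $\mu_j=\lambda_j+\theta_j$ for $j\le m$. Let $L_{\lambda,\theta}$ be the lattice spanned by $t^{\theta_N}e_N$ and the vectors $t^{\mu_j}e_j+t^{\theta_j}e_N$ for $j\le m$. These lattices represent the $GL_m(O)$-orbits on $\mathrm{Gr}_N$, and each Schubert variety contains finitely many orbits [FGT].

Call $(\lambda,\theta)$ *relevant* if
$$\mu_j\neq0\ \Longrightarrow\ \theta_j<\theta_{j+1}\ \text{ and, when } j\ge2,\ \lambda_{j-1}<\lambda_j.\tag{3}$$

**Theorem B** ([BFT]). *Theorem A holds for $M=N-1$. Up to parity, the simple objects of $\mathcal A_{N-1}$ are the minimal extensions $\mathrm{IC}_{\lambda,\theta}$ of rank one local systems on the relevant orbits. The object $\mathrm{IC}_{\lambda,\theta}$ goes to a simple module of highest weight $\sum\lambda_i\delta_i+\sum\theta_j\epsilon_j$ for the simple roots*
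$$\delta_1-\epsilon_1,\quad \epsilon_2-\delta_1,\quad \delta_2-\epsilon_2,\quad \dots,\quad \epsilon_N-\delta_{N-1}.$$

Compared with [BFT], we have applied the Riemann–Hilbert correspondence and negated the coordinates, as in [TY]. The paper [BFT] assumes that $q$ is transcendental. We remove this assumption in §8.1, independently of §§3–7.

## 3. Truncation of representations

Let $\mathbf U=U_q(\mathfrak{gl}(m|N))$. Up to a braided equivalence preserving weights, $\mathcal R_m$ does not depend on the choice of Borel subalgebra [KT]. In this section we use the order $\delta_1>\dots>\delta_m>\epsilon_1>\dots>\epsilon_N$, with Chevalley generators $\mathsf e_i,\mathsf f_i$.

Call a module *polynomial* if all $\delta$-coordinates of all its weights are nonnegative. Polynomial modules form a monoidal Serre subcategory $\mathcal R^+_m$. Let $\mathrm{Ber}$ be the one-dimensional module of weight $\sum\delta_i-\sum\epsilon_j$. Then
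$$\mathcal R_m=\bigcup_n\mathrm{Ber}^{-n}\otimes\mathcal R_m^+.$$

Assume $m\geq1$. For $X\in\mathcal R_m^+$, let $TX$ be the sum of the weight spaces with $\delta_1$-coordinate zero. It is a module over the subalgebra $\mathbf U'=U_q(\mathfrak{gl}(m-1|N))$ obtained by omitting $\delta_1$.

**Proposition 1.**

(a) *The functor $D^b(\mathcal R_m^+)\to D^b(\mathcal R_m)$ is fully faithful.*

(b) *The functor $T:\mathcal R_m^+\to\mathcal R^+_{m-1}$ is braided monoidal. It is a Serre quotient functor with kernel $\mathrm{Ber}\otimes\mathcal R_m^+$.*

We first construct the projectives of $\mathcal R_m^+$. Let $\mathbf U_0\subset \mathbf U$ be the quantum group of $\mathfrak{gl}_m\oplus\mathfrak{gl}_N$. Its finite-dimensional weight modules are semisimple, with the classical characters. Let $\mathbf U^\uparrow$ be generated by $\mathbf U_0$ and $\mathsf e_m$, and let $\mathbf U^\downarrow$ be generated by $\mathbf U_0$ and $\mathsf f_m$. Both project onto $\mathbf U_0$.

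By the PBW theorem [Ya, Zh], each of $\mathbf U^\uparrow,\mathbf U^\downarrow$ is free over $\mathbf U_0$, on either side, on the square-free monomials in its odd root vectors. Moreover,
$$\mathbf U=\mathbf U^\uparrow\otimes_{\mathbf U_0}\mathbf U^\downarrow=\mathbf U^\downarrow\otimes_{\mathbf U_0}\mathbf U^\uparrow.$$

For a $\mathbf U_0$-module $W$, consider the Kac modules
$$\Delta(W)=\mathbf U\otimes_{\mathbf U^\downarrow}W,\qquad\nabla(W)=\operatorname{Hom}_{\mathbf U^\uparrow}(\mathbf U,W).$$
With $\pi$ recording parity, both have character
$$\operatorname{ch}W\cdot\prod_{i,j}(1+\pi e^{\delta_i-\epsilon_j}).\tag{4}$$
So they are polynomial when $W$ is. The restriction of $\Delta(W)$ to $\mathbf U^\uparrow$ is the projective module $\mathbf U^\uparrow\otimes_{\mathbf U_0}W$. Hence
$$\operatorname{RHom}_{\mathcal R_m}(\Delta(W),\nabla(W'))=\operatorname{Hom}_{\mathbf U_0}(W,W').\tag{5}$$

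**Lemma 2.** *For each simple polynomial $\mathbf U_0$-module $W$ there is $P(W)\in\mathcal R_m^+$, generated by $W$, such that*
$$\operatorname{RHom}_{\mathcal R_m}(P(W),X)=\operatorname{Hom}_{\mathbf U_0}(W,X)\qquad(X\in\mathcal R_m^+).$$
*It has a filtration by modules $\Delta(W')$ with $W'$ simple and polynomial. The multiplicity of $\Delta(W')$ is $\dim\operatorname{Hom}_{\mathbf U_0}(W,\nabla(W'))$.*

*Proof.* Coinduction from $\mathbf U_0$ to $\mathbf U^\downarrow$ multiplies characters by the product in (4). So every $X\in\mathcal R_m^+$ has an injective resolution over $\mathbf U^\downarrow$ by polynomial modules. If $W'$ is simple and not polynomial, it follows that
$$\operatorname{RHom}_{\mathcal R_m}(\Delta(W'),X)=\operatorname{RHom}_{\mathbf U^\downarrow}(W',X)=0.\tag{6}$$

The projective module $\mathbf U\otimes_{\mathbf U_0}W$ is induced from $\mathbf U^\downarrow$, so it is filtered by modules $\Delta(W')$ with $W'$ simple. By (6), we can reorder the filtration so that the terms with non-polynomial $W'$ form a submodule. Let $P(W)$ be the quotient. The formula for $\operatorname{RHom}$ follows from (6), and the multiplicities follow from (5). ∎

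*Proof of Proposition 1.* (a) By Lemma 2, the $P(W)$ are projective generators of $\mathcal R_m^+$, and $\operatorname{Ext}^{>0}_{\mathcal R_m}(P(W),X)=0$ for $X\in\mathcal R_m^+$. So resolutions by them compute Ext in both categories.

(b) The functor $T$ is exact. Since $\delta_1$-coordinates are nonnegative, $T(X\otimes X')=TX\otimes TX'$. A term of the $R$-matrix whose weight involves the first simple root lowers the $\delta_1$-coordinate in one factor, so it kills $TX\otimes TX'$. The remaining terms form the $R$-matrix of $\mathbf U'$. Thus $T$ is braided. The weights of a module are $S_m$-symmetric, so $\ker T=\mathrm{Ber}\otimes\mathcal R_m^+$.

Setting one variable to zero in a Schur polynomial gives a Schur polynomial or zero. Hence $T$ is a bijection from the simple polynomial $\mathbf U_0$-modules that it does not kill to the simple polynomial $\mathbf U_0'$-modules. Fix such a $W$, with $TW\ne0$. For all polynomial $X$ we get
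$$\operatorname{Hom}_{\mathbf U_0}(W,X)=\operatorname{Hom}_{\mathbf U_0'}(TW,TX).\tag{7}$$

The subspace $TW$ generates $P(W)$. The operator $\mathsf f_1$ kills $TP(W)$, and $\mathsf e_1$ raises the $\delta_1$-coordinate. By the triangular decomposition, $TW$ therefore generates $TP(W)$ over $\mathbf U'$. This gives a surjection $P(TW)\to TP(W)$.

By (4), both $T\Delta(W')$ and $T\nabla(W')$ have the character of $\Delta(TW')$. So Lemma 2 and (7) give
$$\dim TP(W)=\sum_{TW'\ne0}\dim\operatorname{Hom}_{\mathbf U'_0}(TW,\nabla(TW'))\cdot\dim\Delta(TW')=\dim P(TW).$$
Thus $TP(W)=P(TW)$, and (7) becomes
$$\operatorname{Hom}(P(W),X)=\operatorname{Hom}(P(TW),TX).$$

The $P(TW)$ are projective generators of $\mathcal R_{m-1}^+$. Taking presentations, we obtain a left adjoint $T^L$ with $T^LP(TW)=P(W)$ and $\mathrm{id}\cong TT^L$. An exact functor with a fully faithful adjoint is a Serre quotient functor. ∎

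## 4. The subcategories match in the base case

**Lemma 3.** *The equivalence of Theorem B identifies $\mathcal A_{N-1}\cap\mathcal C^+_{N-1}$ with $\mathcal R^+_{N-1}$.*

*Proof.* Both are Serre subcategories, so it is enough to compare simple objects. We may assume $N\ge2$. We show that on both sides the condition is
$$\lambda_1\ge1\quad\text{or}\quad\lambda_1=\mu_1=0.\tag{8}$$

*Modules.* Apply the odd reflection in $\delta_1-\epsilon_1$. The $\delta_1$-coordinate of the highest weight becomes $\lambda_1-1$ if $\mu_1\ne0$, and stays $\lambda_1$ if $\mu_1=0$. All the new positive roots have $\delta_1$-coordinate at most zero. So this number is the least $\delta_1$-coordinate of a weight. By $S_m$-symmetry, the module is polynomial exactly when (8) holds.

*D-modules.* We have $L_{\lambda,\theta}=v\cdot y$, where $y=(t^{\mu},t^{\theta_N})$ and $v=(t^{-\lambda_j})_j$. The object $\mathrm{IC}_{\lambda,\theta}$ is the minimal extension of its restriction to the stratum through $y$. By $GL_m(O)$-equivariance, we may test $V(O)$-equivariance on the single fibre $V(F)/\Lambda_y$. Here $\Lambda_y=\bigoplus_jt^{\theta_N-\mu_j}O$.

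An element $\gamma\in GL_m(O)$ fixing $y$ has $\gamma_{ij}\in t^{\max(0,\mu_i-\mu_j)}O$. Since $\lambda$ and $\theta$ are nondecreasing, the orbit of $v$ under these elements lies in the vector space
$$A=\Big(\bigoplus_jt^{-\lambda_j}O\Big)\Big/\Lambda_y .$$
The orbit under diagonal $\gamma$ is already dense in $A$.

Trivialize the determinant bundle on the fibre $V(F)$-equivariantly. A diagonal $\gamma$ acts on it by $\prod_j\gamma_{jj}(0)^{\pm\mu_j}$. So our D-module is the minimal extension to $A$ of the Kummer connection
$$\prod_{\mu_j\ne0}c_j^{\pm\kappa\mu_j},$$
where $c_j$ is the coefficient of $t^{-\lambda_j}$ in the $j$-th entry. By (3), these $c_j$ are independent linear functions on $A$. Every factor has nontrivial monodromy because $\kappa\notin\mathbb Q$.

Thus the D-module is $V(O)$-equivariant exactly when the image of $V(O)$ lies in $A$ and is killed by these $c_j$. This says that all $\lambda_j\ge0$, and that $\lambda_j\ge1$ whenever $\mu_j\neq0$. By (3), this is equivalent to (8). ∎

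## 5. Whittaker averaging is a localization

### 5.1. A Fourier lemma

Let $m\ge1$ and work over a base $S$. Put
$$K=GL_m(O_S),\qquad V_n=p^{-n}V(O_S),\qquad V_\infty=\bigcup_n V_n.$$
On $V_\infty$ we have $\chi(v)=\operatorname{Res}v(e_m)\,dt$.

Let $K(n)\subset K$ be the congruence subgroup modulo $p^n$. Let $K_\infty$ be the stabilizer of $e_m$, and let $K_n=K_\infty K(n)$ be its stabilizer modulo $p^n$. Then $K_0=K$, and $K_n$ preserves $\chi|_{V_n}$.

Let $\mathcal D$ be a $D(S)$-linear category with an action of $K\ltimes V_\infty$, and put $\mathcal E=\mathcal D^{V_0}$. For $0\le n\le\infty$, let $\mathcal E_n\subset\mathcal E^{K_n}$ be the full subcategory of $(V_n,\chi)$-equivariant objects. For $n\le n'$, the functor $\mathrm{Av}_*:\mathcal E^{K_{n'}}\to\mathcal E^{K_n}$ restricts to
$$R_{n',n}:\mathcal E_{n'}\to\mathcal E_n .$$
These functors compose transitively. Write $R_n=R_{n,0}$.

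**Lemma 4.** *Let $1\le n\le n'\le\infty$.*

(a) *$R_n$ is fully faithful, and $R_{n',n}$ is an equivalence.*

(b) *$R_n$ has a left adjoint $Q_n$, given on underlying objects by $\mathrm{Av}_!^{V_n,\chi}$. Both are continuous and $D(S)$-linear. Both commute with continuous equivariant functors $\mathcal D\to\mathcal D'$.*

(c) *Let $S$ be a point and $p=t$. Then $\ker Q_n$ consists of the $V_1$-equivariant objects, with trivial character. If $\mathcal D$ is a category of twisted D-modules on an ind-variety and $n<\infty$, then $Q_n[-nm]$ is t-exact. In that case $Q_n$ and $R_n$ preserve bounded holonomic objects with finite-dimensional support.*

*Proof.* **Finite $n$.** Let $E=V_n/V_0$, a vector bundle on $S$. The residue pairing identifies $E^*$ with column vectors modulo $p^n$. The unimodular columns form an open subset $j:\Omega\hookrightarrow E^*$. Locally on $S$ such a column extends to an invertible matrix, so $\Omega=K/K_n$.

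Pull back along the action of $E$, and apply the Fourier transform along $E$. This identifies $\mathcal E$ with the full subcategory
$$\widehat{\mathcal E}\subset D(E^*)\otimes_{D(S)}\mathcal E$$
of families that are $E$-equivariant against the tautological character. Up to a shift, the inverse functor is integration over $E^*$.

Restriction to the section $e_m$ gives $(D(\Omega)\otimes_{D(S)}\mathcal E)^K\simeq\mathcal E^{K_n}$. A $K$-equivariant family on $\Omega$ satisfies the tautological condition exactly when it does so at $e_m$. Therefore
$$(\widehat{\mathcal E}|_\Omega)^K\simeq\mathcal E_n .$$
Under this equivalence $j_*$ is, up to a shift, integration over $K/K_n$. That is the functor $R_n$. So $R_n$ is fully faithful, and its left adjoint $Q_n$ is a shift of $j^*$.

On underlying objects, $Q_n$ is the $*$-restriction of the transform to $e_m$, which is $\mathrm{Av}_!^{V_n,\chi}$. This restriction exists because the family is $K$-equivariant. All these operations are expressed through the group action, which proves (b).

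In the situation of (c), normalize the transform to be t-exact. The $*$-restriction of an equivariant family to a point of $\Omega$ is t-exact after the shift $[-\dim\Omega]=[-nm]$. All the operations used preserve holonomicity. For $n=1$ we have $\Omega=E^*\setminus0$, which identifies $\ker Q_1$.

**Independence of $n$.** The image of $R_n$ consists of the objects whose transform has zero $!$-restriction to $E^*\setminus\Omega$. Equivalently, they are killed by convolution with the inverse Fourier transform of $\omega_{E^*\setminus\Omega}$.

Unimodularity depends only on the column modulo $p$. So this convolution kernel is the direct image, along $V_1/V_0\subset E$, of the kernel for $n=1$. Hence the image of $R_n$ does not depend on $n$. This proves (a) for finite $n'$, and shows that $\ker Q_n=\ker Q_1$.

**The limit.** For $n\geq 1$, the category $\mathcal E^{K_n}$ is the full subcategory of $K(n)$-equivariant objects in $\mathcal E^{K_\infty}$. Every $\mathcal G\in\mathcal E^{K_\infty}$ is the colimit of its averages $\mathcal G_n=\mathrm{Av}_*^{K(n)}\mathcal G$. Thus $\mathcal E^{K_\infty}=\lim_n\mathcal E^{K_n}$, the limit being taken along averaging.

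If $\mathcal G\in\mathcal E_\infty$, then $\mathcal G_n\in\mathcal E_n$ for all $n$. Conversely, suppose that all $\mathcal G_n\in\mathcal E_n$. Then $\mathcal G=\operatorname{colim}_{k\ge n}\mathcal G_k$ is $(V_n,\chi)$-equivariant for every $n$. So $\mathcal E_\infty=\lim_n\mathcal E_n$, and this is a limit of equivalences.

This proves (a). The remaining claims follow from $Q_\infty=R_{\infty,1}^{-1}Q_1=\operatorname{colim}_nQ_n$. ∎

### 5.2. The functor $Q$

Take $\mathcal D=\mathcal D_m$. Then $\mathcal E_0=\mathcal C_m^+$. The group $K_\infty$ is exactly the group $GL_{m-1}(O)\ltimes V(O)$ of §2.1 for the index $m-1$. Since $U_{m-1}=V\ltimes U_m$, we get
$$\mathcal E_\infty=\mathcal C_{m-1}^+ .$$

Let $\ell$ be an odd line in cohomological degree $1$. Define
$$Q=\ell^{\otimes\deg}\otimes Q_\infty:\ \mathcal C_m^+(S)\to\mathcal C_{m-1}^+(S),$$
and let $R$ be its right adjoint.

Over distinct points the groups $V_n$ are products, so $Q_\infty=\operatorname{colim}_n\mathrm{Av}_!^{V_n,\chi}$ commutes with external products. The symmetry of $\ell\otimes\ell$ is the identity. So $Q$ also commutes with external products, compatibly with permutations.

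**Proposition 5.** *At a single point, $R$ is fully faithful and $\ker Q=z\,\mathcal C_m^+$. Both $Q$ and $R$ preserve finite objects. The functor $Q$ preserves connective objects and coconnective objects.*

*Proof.* The first sentence is Lemma 4(a) and (c). By Lemma 4(b), $Q$ and $R$ commute with $!$-restriction to each stratum $Z=V(F)Y$. Coconnectivity can be tested on strata. An object is finite exactly when its restrictions to the strata are finite and almost all zero. So we apply Lemma 4 to $\mathcal D=D_\kappa(Z)$.

In the notation of (2), put $d=\deg\bar L$. Choose $n$ so large that $K(n)$ acts trivially on $Y$ and $\Lambda_y\subset V_n$ for all $y\in Y$. Then $Z_n=V_nY$ is a vector bundle over $Y$ of rank
$$nm+ma-d.$$

Since $Z=V_\infty\times^{V_n}Z_n$, restriction identifies $\mathcal E_\infty$ with $D_\kappa(Z_n)^{K_\infty\ltimes V_n,\chi}$. The group $K(n)$ acts trivially on $Z_n$ modulo $V_0$. So objects of this category are automatically $K(n)$-equivariant. In other words, the composite
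$$\mathcal E_\infty\xrightarrow{\ R_{\infty,n}\ }\mathcal E_n\xrightarrow{\ !\text{-restriction}\ }D_\kappa(Z_n)^{K_n\ltimes V_n,\chi}$$
is plain restriction, and it is an equivalence.

The first arrow is an equivalence by Lemma 4, hence so is the second. Thus every object of $\mathcal E_n$ is supported on $Z_n$, and $R_{\infty,n}\mathcal G=\mathcal G|^!_{Z_n}$. Under this identification, $Q_\infty$ and $R_\infty$ become $Q_n$ and $R_n$.

By $V_n$-equivariance, $\mathcal G|^!_{Z_n}$ is bounded holonomic if and only if $\mathcal G|^!_Y$ is. So Lemma 4(c) shows that $Q$ and $R$ preserve finite objects.

Likewise, $!$-restriction from $Z_n$ to $Y$ raises perverse degrees by exactly $nm+ma-d$, while $Q_n$ lowers them by exactly $nm$. Hence $Q_\infty$ sends objects with $\mathcal F\in D^{\ge k}(Z)$ to objects with $\mathcal G|^!_Y\in D^{\ge k+ma-d}(Y)$. By adjunction, $R_\infty$ sends the second class into the first. The definition of $s_m$ gives
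$$s_{m-1}-s_m=(m+1)a+\sum_{i\ge m+2}a_i=(ma-d)+\deg .$$
So $Q$ and $R$ both preserve coconnective objects.

Finally, the right adjoint $\mathrm{Av}_*:\mathcal C_{m-1}\to\mathcal C_{m-1}^+$ of the inclusion preserves coconnective objects. Indeed, it commutes with restriction to $\Sigma_{m-1}$, where it is right adjoint to a t-exact functor. So the right adjoint of $Q:\mathcal C_m^+\to\mathcal C_{m-1}$ preserves coconnective objects. Therefore $Q$ preserves connective objects. ∎

## 6. Transport of the braided structure

Call a family of functors $\Phi_S$ *admissible* if the $\Phi_S$ and their right adjoints are continuous, $D(S)$-linear and compatible with base change. The functor $Q$ is admissible by Lemma 4(b). So is the inclusion $\mathcal C_m^+(S)\subset\mathcal C_m(S)$, whose right adjoint is $\mathrm{Av}_*$.

**Lemma 6.** *An admissible functor commutes with base operations and with parallel transport. In particular, if $i^*\mathcal G$ exists, then $i^*\Phi\mathcal G$ exists and equals $\Phi i^*\mathcal G$. If $\Phi$ also commutes with external products, it preserves fusion products and their associativity and braiding constraints.*

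*Proof.* For $f^!$, $f_*$ and tensor products, the claim follows from linearity and base change. For $i^*$ we have
$$\operatorname{Hom}(\Phi i^*\mathcal G,\mathcal H)=\operatorname{Hom}(\mathcal G,i_*\Phi^R\mathcal H)=\operatorname{Hom}(\mathcal G,\Phi^Ri_*\mathcal H)=\operatorname{Hom}(\Phi\mathcal G,i_*\mathcal H).$$
This identification respects the units of adjunction, and hence the canonical maps. Where all the points coincide, $\Phi_S=\Phi\otimes\mathrm{id}_{D(S)}$. Lisseness and parallel transport concern only the second factor. The last assertion now follows from §2.2. ∎

**Lemma 7.** *Let $\mathcal B\subset\mathcal C_m$ be a full subcategory, closed under finite direct sums and summands, with $z\mathcal B\subset\mathcal B$. If fusion is defined on $\mathcal B$, then it is defined on $\bigcup_nz^{-n}\mathcal B$. There are natural isomorphisms*
$$z^a\mathcal F_1\star z^{a'}\mathcal F_2\cong z^{a+a'}(\mathcal F_1\star\mathcal F_2).$$
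*In particular, $b=z\mathbf 1$ is invertible, and $b\star\mathcal F\cong z\mathcal F$.*

*Proof.* Over $\mathbb A^r$, put $z_i=\operatorname{diag}(1_m,(t-x_i)^{-1}1_{N-m})$. It lifts to the determinant extension because $\operatorname{Pic}\mathbb A^r=0$. As in §2.1, it gives an admissible autoequivalence of $\mathcal C_m(S)$.

Near $x_j\ne x_i$, the element $z_i$ is the product of an element of $GL_m(O)$ and a scalar matrix in $O^\times$. The first factor acts trivially on equivariant objects. The second acts trivially on the Grassmannian. On the determinant bundle over each component, it acts by a power of $x_j-x_i$. So, for objects $\mathcal F_i$ each supported on one component,
$$z^{n_1}\mathcal F_1\boxtimes\dots\boxtimes z^{n_r}\mathcal F_r\ \cong\ z_1^{n_1}\cdots z_r^{n_r}(\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_r)\otimes\mathcal K .$$
Here $\mathcal K=\prod_{i<j}(x_j-x_i)^{c_{ij}}$ is a Kummer connection that depends only on the $n_i$ and the components.

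In the coordinates of §2.2, $\mathcal K$ is a monomial with complex exponents times a connection without singularities. Also $u^c\otimes\mathcal N(u)\cong\mathcal N(u)$. So all our nearby cycle functors satisfy $\psi(\mathcal G\otimes\mathcal K)\cong\psi\mathcal G\otimes\psi\mathcal K$, compatibly with the canonical maps. Together with Lemma 6, this gives the required existence, lisseness and invertibility. It also gives the product formula.

The pentagon is a closed chain of base operations and parallel transports applied to the single object $\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_4$. The $z_i$ preserve its commutativity by Lemma 6. Tensoring with $\mathcal K$ multiplies its composite by the monodromy of $\mathcal K$ along the corresponding loop of configurations. That loop is contractible. The same argument applies to the hexagons.

By the product formula, $\mathbf 1\star-$ is an equivalence of each $z^{-n}\mathcal B$. So $\mathbf 1$ is still a unit. ∎

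**Lemma 8.** *Let $\mathcal A$ and $\mathcal R$ be braided categories, and let $\Phi:\mathcal A^+\to\mathcal R^+$ be a braided equivalence of full monoidal subcategories. Suppose that $b\in\mathcal A^+$ is invertible in $\mathcal A$ and that $\mathcal A=\bigcup_n b^{-n}\mathcal A^+$. Suppose the same for $\Phi(b)$ in $\mathcal R$. Then $\Phi$ extends to a braided equivalence $\mathcal A\simeq\mathcal R$.*

*Proof.* The ideal $b^n\mathcal A^+=\mathcal A^+b^n$ is a free left $\mathcal A^+$-module category on $b^n$. So the module functors $f:b^n\mathcal A^+\to\mathcal A^+$ are exactly the functors $-\otimes x$ with $x=b^{-n}f(b^n)\in b^{-n}\mathcal A^+$.

Passing to the colimit over $n$ describes $\mathcal A$ as the category of germs of such functors. The tensor product is given by composition. This description depends only on $(\mathcal A^+,b)$, so $\Phi$ extends to a monoidal equivalence.

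The hexagon identity
$$c_{b^nx,y}=(c_{b^n,y}\otimes1)(1\otimes c_{x,y})$$
determines $c_{x,y}$ from $c_{b^nx,y}$ and $c_{b^n,y}$. The other hexagon does the same in the second variable. So the braiding is determined by its restriction to $\mathcal A^+$, and the extension is braided. ∎

## 7. Proof of Theorem A

Grade $\mathcal C_m$ by $\deg$, and grade $\mathcal R_m$ by the sum of the coordinates of a weight. We prove the following statement $(H_m)$ by descending induction on $m$.

1. The t-structure restricts to a bounded t-structure on $\mathcal C_m^{+,f}$, with heart $\mathcal A_m^+$, and $D^b(\mathcal A^+_m)\simeq\mathcal C_m^{+,f}$.
2. Fusion is defined on $\mathcal A_m^+$, with all nearby cycles taken in the categories $\mathcal C^+_m(S)$.
3. There is a degree-preserving braided equivalence $\Phi_m:\mathcal A_m^+\to\mathcal R_m^+$.

**Step 1: $(H_{N-1})$ holds.** Here all objects are ordinary holonomic complexes. Such a complex is $V(O)$-equivariant exactly when its cohomology objects are, and nearby cycles preserve equivariance. So $(H_{N-1})$ follows from Theorem B, Lemma 3 and Proposition 1(a).

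**Step 2: $(H_m)$ implies Theorem A for $M=m$.** By (1), the t-structure is bounded on $\mathcal C_m^f$, with heart $\mathcal A_m=\bigcup_nz^{-n}\mathcal A_m^+$. The formation of $D^b$ commutes with this increasing union. So $D^b(\mathcal A_m)\simeq\mathcal C_m^f$.

By Lemmas 6 and 7, fusion is defined on $\mathcal A_m$, and the object $b=z\mathbf 1\in\mathcal A_m^+$ is invertible in $\mathcal A_m$. We claim that
$$\Phi_m(b)\cong\mathrm{Ber}\quad\text{up to parity}.\tag{9}$$

Put $B=\Phi_m(b)$. Then $\operatorname{End}(B\otimes B)=\operatorname{End}(b\star b)=\mathbb C$, so the braiding of $B\otimes B$ is a scalar. Let $w_0\in B$ be a homogeneous vector of maximal weight, and let $w$ be any homogeneous weight vector. On one of $w_0\otimes w$ and $w\otimes w_0$, the braiding is a nonzero multiple of the flip. So $w$ is proportional to $w_0$, and $\dim B=1$.

Thus $B\cong\mathrm{Ber}^k$ up to parity. Comparing degrees gives $k(m-N)=m-N$. Since $m<N$, this proves (9).

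Lemma 8 now extends $\Phi_m$ to a braided equivalence $\mathcal A_m\simeq\mathcal R_m$.

The existence, lisseness and invertibility conditions of §2.2 are stable under cones. So fusion and its constraints extend from $\mathcal A_m$ to $\mathcal C_m^f$. By the universal property of the bounded derived category [BCKW, §7.4], exact DG functors on $D^b(\mathcal A_m)$ and their natural transformations are determined by restriction to $\mathcal A_m$. Applied in each variable, this shows that fusion on $\mathcal C_m^f$ is the derived extension of fusion on $\mathcal A_m$. Hence the t-exact equivalence $\mathcal C_m^f\simeq D^b(\mathcal R_m)$ is braided monoidal.

**Step 3: $(H_m)$ implies $(H_{m-1})$.** By Proposition 5, the functor $Q:\mathcal C_m^{+,f}\to\mathcal C_{m-1}^{+,f}$ has a fully faithful right adjoint. It is therefore a Verdier quotient functor. It preserves connective and coconnective objects. So its target is stable under truncation, the induced t-structure is bounded, and $Q$ is t-exact.

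On hearts, $Q$ has the right adjoint $H^0R$, and $QH^0R=H^0QR=\mathrm{id}$. Hence
$$\mathcal A_{m-1}^+\simeq\mathcal A_m^+/(b\star\mathcal A_m^+).$$

For any Serre subcategory $\mathcal S$ of an abelian category $\mathcal A$, Miyachi's theorem [Mi, Theorem 3.2] gives $D^b(\mathcal A)/D^b_{\mathcal S}(\mathcal A)\simeq D^b(\mathcal A/\mathcal S)$. This proves part 1 of $(H_{m-1})$.

Every object of $\mathcal A^+_{m-1}$ has the form $Q\mathcal F$. By Lemma 6, fusion is defined on $\mathcal A_{m-1}^+$, with unit $Q\mathbf 1$, and $Q$ is braided monoidal. This proves part 2.

Finally, (9) and Proposition 1(b) give
$$\mathcal A_{m-1}^+\simeq\mathcal A_m^+/(b\star\mathcal A_m^+)\simeq\mathcal R_m^+/(\mathrm{Ber}\otimes\mathcal R_m^+)\simeq\mathcal R_{m-1}^+ .$$
Functors and natural transformations descend uniquely along a localization, and both quotient functors are braided. So this equivalence is braided. It preserves degrees because $Q$ and $T$ do. This proves part 3, and completes the proof of Theorem A. ∎

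## 8. Two points about the hypotheses

### 8.1. Theorem B for algebraic $q$

The equivalence of [BFT] is a composite
$$\mathcal A_{N-1}\xrightarrow{\ \mathsf F_\kappa\ }\mathrm{FS}_\kappa\simeq\mathcal R_{N-1},$$
where $\mathrm{FS}_\kappa$ is the category of factorizable sheaves.

The second equivalence is the theorem of Bezrukavnikov–Finkelberg–Schechtman and Lurie; see [BFS], [GL, §29] and [BFT, §2]. It identifies factorization modules with modules over the Drinfeld double of the Nichols algebra $U_q(\mathfrak n)$, as braided categories. It needs only that $q$ is not a root of unity, and it is the identification used to formulate the theorem in [TY].

The functor $\mathsf F_\kappa$, and its versions with moving points, are pull–push functors for correspondences and line bundles defined over $\mathbb Q$. It is braided because it commutes with external products and nearby cycles.

Suppose that $q=(-1)^\kappa$ is algebraic. Since $\kappa\notin\mathbb Q$, the Gelfond–Schneider theorem shows that $\kappa$ is transcendental. Choose a transcendental $\kappa'$ such that $e^{\pi i\kappa'}$ is transcendental; only countably many numbers are excluded. Choose $\sigma\in\operatorname{Aut}(\mathbb C)$ with $\sigma(\kappa')=\kappa$.

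Conjugation by $\sigma$ is a semilinear equivalence from $\kappa'$-twisted to $\kappa$-twisted algebraic D-modules. It preserves regular holonomicity, singular supports, t-structures, the six operations and $\mathcal N$. So the following statements pass from $\kappa'$ to $\kappa$:

- the classification of simple objects, and the equivalence $D^b(\mathcal A_{N-1})\simeq\mathcal C^f_{N-1}$;
- the existence, lisseness and invertibility conditions of §2.2;
- that $\mathsf F$ is an equivalence, preserves the labels of simple objects, and commutes with nearby cycles.

Parallel transport need not be preserved by $\sigma$. However, it commutes with the exact $\mathbb C$-linear functor $\mathsf F_\kappa$. So $\mathsf F_\kappa$ intertwines the constraints, and the pentagon and hexagon identities follow from those in $\mathrm{FS}_\kappa$. Thus Theorem B holds for every $\kappa\notin\mathbb Q$.

### 8.2. Finite objects are the locally compact objects

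In [TY], an object of $\mathcal C_m$ is *locally compact* if its image in $\mathcal D_m$ is compact.

Finite objects are locally compact. This is clear for $m=N-1$. On underlying objects, $Q_\infty$ is the partially defined left adjoint of the continuous inclusion $\mathcal D_{m-1}\subset\mathcal D_m$, so it preserves compactness. The claim follows by induction, using Proposition 5 and (1).

For the converse, we first note that finite objects generate $\mathcal C_m$ under colimits. They generate $\mathcal C^+_{N-1}$, because each Schubert variety has finitely many orbits. They then generate each $\mathcal C_m^+$, because $Q$ is continuous and essentially surjective. They generate $\mathcal C_m$, because $\mathcal F=\operatorname{colim}_n\mathrm{Av}_*^{t^nV(O)}\mathcal F$.

So the image in $\mathcal D_m$ of a locally compact object is a compact object of the subcategory generated by the compact images of finite objects. It is therefore a retract of a finite extension of such images. Restricting to $\Sigma_m$ shows that it is finite.
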